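\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}[1]{\mathrm e(#1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sid}{Sid}
\title[Sidon inequalities for the Furstenberg set]
{Divisibility and $p$-Sidon inequalities for the Furstenberg set}
\author{Claude}
\date{Autonomous unpublished manuscript}
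\subjclass[2020]{Primary 43A46; Secondary 42A55, 60G42}
\keywords{Furstenberg set, $p$-Sidon sets, multiplicative semigroups, Riesz products}

\begin{document}
\begin{abstract}
Let $a,b\geq2$ be coprime integers and let $S$ be the set of all numbers
$a^mb^n$. We prove that $S$ is $p$-Sidon for every $p>12/7$: the Fourier
coefficients of a continuous function with spectrum in $S$ belong to
$\ell^p$. In particular, the Furstenberg set $\{2^m3^n\}$ is $p$-Sidon
for some $p<2$, which settles a question left open by Fan, Queff\'elec
and Queff\'elec. We also show that the Sidon constant of $S\cap[1,N]$ is
$(\log N)^{1/2+o(1)}$, and that a semigroup generated by $d$ pairwise
coprime integers is $p$-Rider exactly when $p\geq2d/(d+1)$.
\end{abstract}
\maketitle

\section{Introduction}

Sidon's theorem says that a continuous function with lacunary spectrum
has an absolutely convergent Fourier series. For a general continuous
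function, the exponent $2$ in Bessel's inequality cannot be lowered.
Sets of frequencies between these extremes are described by the following
scale; see \cite{ER}. Write $\T=\R/\Z$, $\ee t=\exp(2\pi it)$ and
$\Nzero=\{0,1,2,\ldots\}$. For $1\leq p<2$, a set $\Lambda\subset\Z$ is
$p$-Sidon if
\[
 \|\widehat f\|_p\leq C\|f\|_\infty
\]
for all trigonometric polynomials $f$ with spectrum in $\Lambda$. It is
$p$-Rider if this holds with $\|f\|_\infty$ replaced by the expected
supremum norm of $\sum_s\varepsilon_s\widehat f(s)\ee{sx}$, where the
$\varepsilon_s$ are independent random signs. Every $p$-Sidon set is
$p$-Rider.

The simplest non-lacunary multiplicative semigroup is the Furstenberg set
$\{2^m3^n:m,n\in\Nzero\}$. Gundy and Varopoulos~\cite{GV} used
martingales to prove that it is a $\Lambda(r)$ set for every finite $r$.
It has about $(\log N)^2$ elements up to $N$, so it is not $p$-Rider for
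any $p<4/3$. Fan, Queff\'elec and Queff\'elec~\cite{FQQ} studied its
harmonic analysis in detail. They proved that a random analogue is
$p$-Rider for all $p>4/3$, and left open whether the set itself is
$p$-Sidon for some $p<2$. We show that it is.

Throughout, $a,b\geq2$ are coprime integers and
\[
 S=\{a^mb^n:m,n\in\Nzero\}.
\]

\begin{theorem}\label{thm:main}
For every $p>12/7$ there is a constant $C=C(a,b,p)$ such that
\[
 \Bigl(\sum_{s\in S}|\widehat f(s)|^p\Bigr)^{1/p}\leq C\|f\|_\infty
\]
for every continuous function $f$ on $\T$ with spectrum in $S$.
\end{theorem}

We do not reach the exponent $4/3$, and the range
$4/3\leq p\leq12/7$ remains open. Two further results do have the sharp
exponent. For a finite set $\Lambda$, let $\Sid(\Lambda)$ be the least
constant in the inequality $\|\widehat f\|_1\leq C\|f\|_\infty$ for $f$
with spectrum in $\Lambda$. If $S$ were $4/3$-Sidon, H\"older's
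inequality would give $\Sid(S\cap[1,N])=O(\sqrt{\log N})$. We prove this
bound up to a power of $\log\log N$.

\begin{theorem}\label{thm:segments}
There are constants $c,C>0$, depending only on $a$ and $b$, such that
for all $N\geq16$,
\[
 c\sqrt{\log N}\leq\Sid\bigl(S\cap[1,N]\bigr)
 \leq C\sqrt{\log N}\,(\log\log N)^6.
\]
\end{theorem}

Corollary~\ref{cor:rider} shows that $S$ is $4/3$-Rider, and gives the
exact exponent for any number of pairwise coprime generators. This does
not imply Theorem~\ref{thm:main} through the result of Lef\`evre and
Rodr\'iguez-Piazza~\cite{LR}, which turns $p$-Rider sets into $q$-Sidon
sets only when $p<4/3$.

Theorem~\ref{thm:main} is deduced from an estimate for the rows of a
polynomial. If $f$ has spectrum in $S$, write
\begin{equation}\label{eq:rows}
 f=\sum_{m\geq0}f_m,\qquad
 f_m(x)=\sum_{n\geq0}\alpha_{mn}\,\ee{a^mb^nx}.
\end{equation}

\begin{theorem}\label{thm:rows}
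There is a constant $C=C(a,b)$ such that, for every trigonometric
polynomial \eqref{eq:rows} and every $w>0$,
\[
 \#\{m:\|f_m\|_2\geq w\}\leq C\bigl(\|f\|_\infty/w\bigr)^{3/2}.
\]
\end{theorem}

The random series in Lemma~\ref{lem:digits} resembles one in Liu's
solution~\cite{Liu} of Bergelson's question
on recurrence along $\{2^m3^n\}$. Liu splits the semigroup into sparse
parts and uses, for each part, a random series $\sum_k\omega_k/D_k$ with
digits $\omega_k\in\{0,1\}$. After multiplication by an element of the
part, the early terms become integers by divisibility. The late terms
are negligible because of a gap in the denominators. Related
constructions occur in Maucourant~\cite{Maucourant} and in Badea and
Grivaux~\cite{BG}. In those papers the aim is to keep Fourier
coefficients close to $1$. Here the same separation of scales is used to
let one digit act on a prescribed group of frequencies.

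The martingales below are those of \cite{GV}, and our product densities
are generalized Riesz products. The proof of Theorem~\ref{thm:rows} also
follows a pattern from work on the three-dimensional small ball
inequality \cite{BL,BLPV}, where the fluctuation of a square function is
bounded by a moment estimate for coincidences. The arithmetic estimate
that plays this role for $S$ is Proposition~\ref{prop:pairs}.

We now describe the proofs. Translation by $a^{-m-1}$ fixes every row
above the $m$th, because $a^{m+1}$ divides all frequencies in those rows.
We can therefore choose the base $a$ digits of $x$ one at a time, and
bias the digit belonging to row $m$ in favour of large values of
$\re f_m$. This gives a probability density $\rho$ for which
$\int\rho\re f$ is a sum of nonnegative terms, one for each row.

The difficulty is that the biased digits also change the lower rows. For
a general martingale they may make all remaining increments vanish, as
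happens for a stopped random walk. We exclude this by comparing two
quantities. The entropy of $\rho$ is small when the bias is weak. The
set on which the rows are too small has exponentially small Lebesgue
measure. Hence $\rho$ cannot concentrate on that set.

For Theorem~\ref{thm:rows}, we bound the exceptional set by expanding
the sum of the squares of the rows. The frequencies that appear are
$a^mb^n(b^j\pm1)$. The two martingales remove $m$ and $n$, and leave the
numbers obtained by dividing $b^j\pm1$ by the largest possible power of
$a$. The division disturbs the order of these numbers, so lacunarity is
not available. We delete gaps of indices at every scale and show that
the remaining numbers satisfy no relation with coefficients in
$\{0,\pm1\}$.

For Theorem~\ref{thm:segments}, we bias only a sparse set of rows. The
unbiased digits between them allow us to replace each row by an average
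over a finite group. We then perturb the point by a random series with
widely separated denominators $b^{n+1}$. Divisibility and the gaps make
the row an almost affine function of the random digits. Concentration of
convex functions gives the required bound on the exceptional set.

\smallskip

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:preliminaries} lists the classical inequalities that we
use and constructs the product densities. Section~\ref{sec:divisibility}
contains the two estimates for exceptional sets and the proof of
Theorem~\ref{thm:rows}. Section~\ref{sec:applications} deduces
Theorems~\ref{thm:main} and~\ref{thm:segments} and treats semigroups with
more generators.

\section{Preliminaries and product densities}\label{sec:preliminaries}

\subsection{Classical inequalities}
Integrals and $L^r$ norms on $\T$ are taken with respect to Lebesgue
measure, and $|B|$ is the measure of $B\subset\T$. Unless stated
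otherwise, $c$ and $C$ denote positive constants that depend at most on
$a$ and $b$ and may change from line to line.

A family of integers $(\kappa_j)$ is quasi-independent if a finite sum
$\sum_j\epsilon_j\kappa_j$ with $\epsilon_j\in\{0,\pm1\}$ vanishes only
when all $\epsilon_j$ are zero. The powers of $b$ form such a family.
Rudin's inequality \cite{Rudin}, see also \cite[Section~4.5]{TV}, states
that every quasi-independent family satisfies
\begin{equation}\label{eq:rudin}
 \Bigl\|\sum_j\alpha_j\ee{\kappa_jx}\Bigr\|_r\leq C\sqrt r\,\|\alpha\|_2
 \qquad(r\geq2).
\end{equation}
The Salem--Zygmund inequality \cite[Chapter~6]{Kahane} gives, for
$N\geq2$ and a set of integers $A\subset[1,N]$,
\begin{equation}\label{eq:sz}
 \E\Bigl\|\sum_{s\in A}\varepsilon_s\ee{sx}\Bigr\|_\infty
 \leq C(\#A\cdot\log N)^{1/2}.
\end{equation}
We also use Talagrand's inequality for convex functions; see
\cite[Section~4.2]{Ledoux}. If $J$ is finite, $\eta$ is uniformly
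distributed on $\{0,1\}^J$, and $\Psi:\R^J\to\R$ is convex and
$A$-Lipschitz for the Euclidean norm, then
\begin{equation}\label{eq:talagrand}
 \mathbb P\bigl(|\Psi(\eta)-\E\Psi(\eta)|\geq tA\bigr)\leq Ce^{-ct^2}
 \qquad(t>0).
\end{equation}
The constants in these three inequalities are absolute.

Let $\alpha$ be a finitely supported array indexed by $\Nzero^d$, and let
$w_{i,m}$ be the $\ell^2$ norm of its entries with $i$th index equal to
$m$. For $1\leq t\leq2$,
\begin{equation}\label{eq:mixed}
 \|\alpha\|_p\leq\prod_{i=1}^d\Bigl(\sum_mw_{i,m}^t\Bigr)^{1/(dt)},
 \qquad\text{where}\quad\frac1p=\frac1{dt}+\frac{d-1}{2d}.
\end{equation}
This is the inequality of Littlewood and Blei; see \cite{Blei}. Indeed,
by Minkowski's inequality, $(\sum_mw_{i,m}^t)^{1/t}$ dominates the
iterated norm with exponent $t$ in the $i$th index and exponent $2$ in
the others. H\"older's inequality for these $d$ iterated norms then gives
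\eqref{eq:mixed}.

Finally, the entropy of a probability density $\rho$ on $\T$ is
$\Ent(\rho)=\int\rho\log\rho$. If $0<|B|<1$, then Jensen's inequality on
$B$ and on its complement gives
\begin{equation}\label{eq:entropy}
 \int_B\rho\leq\frac{\Ent(\rho)+\log2}{\log(1/|B|)}.
\end{equation}

\subsection{Divisibility martingales}
For a nonzero integer $t$, let $v_a(t)$ be the largest $k$ such that
$a^k\mid t$. Let $\cF_m$ be the $\sigma$-algebra of measurable sets
invariant under translation by $a^{-m}$. These $\sigma$-algebras decrease
with $m$, and the conditional expectation on $\cF_m$ is
\[
 E_mF(x)=a^{-m}\sum_{i=0}^{a^m-1}F(x+ia^{-m}).
\]
It keeps the frequencies divisible by $a^m$ and removes the others. Thus
$\Delta_m=E_m-E_{m+1}$ keeps the nonzero frequencies $t$ with $v_a(t)=m$.
In \eqref{eq:rows} we have $f_m=\Delta_mf$.

Real martingale differences $d_m$ satisfy
$\|\sum_md_m\|_r^2\leq(r-1)\sum_m\|d_m\|_r^2$ for $r\geq2$; see
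Rio~\cite{Rio}. Apply this to the real and imaginary parts of a
trigonometric polynomial $F$ with mean zero, reading the indices in
decreasing order. We obtain
\begin{equation}\label{eq:martingale}
 \|F\|_r\leq2\sqrt r\Bigl(\sum_m\|\Delta_mF\|_r^2\Bigr)^{1/2}
 \qquad(r\geq2).
\end{equation}
Using this first for $a$ and then for $b$ gives
\begin{equation}\label{eq:lambda}
 \|f\|_r\leq4r\|f\|_2\qquad(r\geq2)
\end{equation}
for every polynomial $f$ with spectrum in $S$.

We need one arithmetic fact. There is $C_0\geq1$ such that
\begin{equation}\label{eq:lte}
 a^{v_a(b^j\pm1)}\leq C_0j\qquad(j\geq1).
\end{equation}
To see this, choose $h\geq1$ with $b^h\equiv1\pmod{a^2}$. For each prime
$\pi\mid a$, the lifting-the-exponent formula gives
$v_\pi(b^{2hj}-1)=v_\pi(b^{2h}-1)+v_\pi(j)$. Both $b^j-1$ and $b^j+1$
divide $b^{2hj}-1$, and \eqref{eq:lte} follows on taking the product over
$\pi$.

\subsection{Product densities}
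The next proposition describes the effect of biasing the digits.

\begin{proposition}\label{prop:product}
Let $I\subset\Nzero$ be finite. For each $m\in I$, let
$\varphi_m:\T\to[-1,1]$ be $\cF_m$-measurable. Put
\[
 u_m=\tfrac14(\varphi_m-E_{m+1}\varphi_m),\qquad
 \rho_k=\prod_{m\in I,\ m\geq k}(1+u_m),\qquad\rho=\rho_0.
\]
Then $\rho$ is a probability density, $E_k\rho=\rho_k$, and
$\rho_{k+1}\geq\frac23\rho_k$ for all $k\geq0$. Moreover,
\begin{equation}\label{eq:cost}
 \Ent(\rho)\leq\frac1{16}\sum_{m\in I}\int\varphi_m^2\,\rho_{m+1},
\end{equation}
and every trigonometric polynomial $f$ with mean zero satisfies
\begin{equation}\label{eq:gain}
 \|f\|_\infty\geq\frac14\sum_{m\in I}
 \int\varphi_m\re(\Delta_mf)\,\rho_{m+1}.
\end{equation}
\end{proposition}

\begin{proof}
The function $u_m$ is $\cF_m$-measurable, with $|u_m|\leq1/2$ and
$E_{m+1}u_m=0$. Hence $\rho>0$, $\rho_{k+1}\geq\frac23\rho_k$, and
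$E_{k+1}\rho_k=\rho_{k+1}$. By induction $E_k\rho=\rho_k$. Since
$\rho_k=1$ for large $k$, we have $\int\rho=1$.

Using $(1+u)\log(1+u)\leq u+u^2$, we get
\[
 \Ent(\rho)
 =\sum_{m\in I}\int(1+u_m)\log(1+u_m)\,\rho_{m+1}
 \leq\sum_{m\in I}\int u_m^2\,\rho_{m+1}.
\]
As $E_{m+1}u_m^2\leq\frac1{16}E_{m+1}\varphi_m^2$, this proves
\eqref{eq:cost}.

Put $F_m=\re(\Delta_mf)$. Then $F_m$ is $\cF_m$-measurable and
$E_{m+1}F_m=0$. Thus $\int F_m\rho=\int F_m\rho_m$ vanishes when
$m\notin I$. When $m\in I$, it equals
\[
 \int F_mu_m\,\rho_{m+1}=\frac14\int F_m\varphi_m\,\rho_{m+1}.
\]
Summing over $m$ and using $\int\rho\re f\leq\|f\|_\infty$ proves
\eqref{eq:gain}.
\end{proof}

\section{Divisibility and the size of the rows}\label{sec:divisibility}

\subsection{Sums and differences of powers}
In the following lemma, divisibility controls the terms above a gap, and
the length of the gap controls the terms below it.

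\begin{lemma}\label{lem:kappa}
Fix $\tau\in\{-1,1\}$. For $j\geq1$, put $v_j=v_a(b^j+\tau)$ and
$\kappa_j=(b^j+\tau)/a^{v_j}$. Then, for every finitely supported
sequence $\alpha$,
\[
 \Bigl\|\sum_{j\geq1}\alpha_j\ee{\kappa_jx}\Bigr\|_r
 \leq C\sqrt r\,\|\alpha\|_2\qquad(r\geq2).
\]
\end{lemma}

\begin{proof}
For $V\in\Nzero$, put $\ell_V=a(V+1)$, so that $b^{\ell_V}\geq4a^V$. Call
a finite nonempty set of integers a $V$-chain if its consecutive elements
differ by at most $\ell_V$. Choose $j_0\geq1$ such that
$2(2C_0j)^2<b^j/2$ for all $j\geq j_0$. We first show that
$(\kappa_j)_{j\in J}$ is quasi-independent whenever
$J\subset[j_0,\infty)$ has the following property:
\begin{equation}\label{eq:chains}
 \text{for every $V\geq0$, every $V$-chain in $J$ has diameter less than
 $a^V/(2C_0)$.}
\end{equation}

Suppose that $\sum_{j\in J_0}\epsilon_j\kappa_j=0$, where $J_0\subset J$
is finite and nonempty and $\epsilon_j=\pm1$. Let $U_V$ be the largest
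$V$-chain in $J_0$ containing $\max J_0$. These sets increase with $V$.
Let $V\geq0$ be the least integer such that $v_j\leq V$ for all
$j\in U_V$, and put $U=U_V$. By minimality, some $j^*\in U$ has
$v_{j^*}=V$.

This index is unique. Indeed, if $j<j'$ both have valuation $V$, then
$a^V\mid b^{j'-j}-1$. By \eqref{eq:lte} we get $j'-j\geq a^V/C_0$, so
\eqref{eq:chains} prevents both from lying in $U$. Put $i=\min U$. Since
$j^*\geq a^V/C_0$, we also have $i\geq a^V/(2C_0)$.

Multiply the relation by $a^V$ and write it as $X+Y+Z=0$, where
\[
 X=\sum_{j\in U}\epsilon_ja^{V-v_j}b^j,\qquad
 Y=\tau\sum_{j\in U}\epsilon_ja^{V-v_j},\qquad
 Z=a^V\sum_{j\in J_0\setminus U}\epsilon_j\kappa_j.
\]
The integer $X$ is divisible by $b^i$. It is nonzero, since
$X\equiv\pm b^{j^*}\pmod a$. Hence $|X|\geq b^i$. On the other hand,
$\#U\leq2a^V$ by \eqref{eq:chains}, so
\[
 |Y|\leq2a^{2V}\leq2(2C_0i)^2<b^i/2.
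\]
Every $j\in J_0\setminus U$ satisfies $j<i-\ell_V$, and
$\kappa_j\leq2b^j$. Thus
\[
 |Z|\leq2a^Vb^{i-\ell_V}\leq b^i/2.
\]
This contradicts $X+Y+Z=0$ and proves quasi-independence.

We now construct a random set with property \eqref{eq:chains}. Put
$P_V=\lfloor a^V/(2C_0)\rfloor$, and choose $V_0$ so large that $P_V>0$
for $V\geq V_0$ and $\sum_{V\geq V_0}\ell_V/P_V\leq1/2$. Start with the
integers $j\geq j_0$ in a uniformly chosen residue class modulo
$\ell_{V_0}$. For each $V\geq V_0$, delete $\ell_V$ consecutive residue
classes modulo $P_V$, beginning at a uniformly chosen class. Make all
these choices independently, and let $J$ be the set that remains.

If $V<V_0$, every $V$-chain in $J$ is a single point. If $V\geq V_0$, a
$V$-chain cannot cross a deleted interval of $\ell_V$ integers, so its
diameter is less than $P_V$. Thus $J$ always satisfies
\eqref{eq:chains}. Every $j\geq j_0$ belongs to $J$ with the same
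probability $q\geq1/(2\ell_{V_0})$. Therefore
\[
 \sum_{j\geq j_0}\alpha_j\ee{\kappa_jx}
 =\frac1q\,\E\sum_{j\in J}\alpha_j\ee{\kappa_jx}.
\]
Minkowski's inequality and \eqref{eq:rudin} bound the $L^r$ norm of this
sum by $C\sqrt r\|\alpha\|_2$. The terms with $j<j_0$ contribute at most
$\sqrt{j_0}\|\alpha\|_2$.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $\tau\in\{-1,1\}$. For every finitely supported array $\gamma$ and
every $r\geq2$,
\[
 \Bigl\|\sum_{m,n\geq0}\sum_{j\geq1}\gamma_{m,n,j}\,
 \mathrm e\bigl(a^mb^n(b^j+\tau)x\bigr)\Bigr\|_r
 \leq Cr^{3/2}\|\gamma\|_2.
\]
\end{proposition}

\begin{proof}
The frequency $t=a^mb^n(b^j+\tau)$ has $v_a(t)=m+v_j$ and $v_b(t)=n$.
Apply \eqref{eq:martingale} with base $a$, and then with base $b$ to each
piece. The norm is at most
$4r\bigl(\sum_{k,n}\|F_{k,n}\|_r^2\bigr)^{1/2}$, where
\[
 F_{k,n}(x)=\sum_{j:\,v_j\leq k}\gamma_{k-v_j,n,j}\,\ee{\kappa_ja^kb^nx}.
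\]
The map $x\mapsto a^kb^nx$ preserves Lebesgue measure. Hence
Lemma~\ref{lem:kappa} gives
\[
 \|F_{k,n}\|_r^2\leq Cr\sum_{j:\,v_j\leq k}|\gamma_{k-v_j,n,j}|^2.
\]
Each coefficient occurs for exactly one pair $(k,n)$, and the result
follows.
\end{proof}

\subsection{The row inequality}
We now have what is needed for the general estimate.

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Let $I=\{m:\|f_m\|_2\geq w\}$ and $M=\#I$. We may assume $M\geq1$. For
$m\in I$, put
\[
 \beta_{m,n}=\frac{\alpha_{mn}}{\|f_m\|_2},\qquad
 X_m=\frac{\sqrt2\,\re f_m}{\|f_m\|_2}.
\]
Then $\sum_n|\beta_{m,n}|^2=1$, and $X_m^2-1$ is the real part of
\[
\begin{aligned}
 \sum_n\beta_{m,n}^2\,\ee{2a^mb^nx}
 &+2\sum_n\sum_{j\geq1}\beta_{m,n+j}\overline{\beta_{m,n}}\,
    \mathrm e\bigl(a^mb^n(b^j-1)x\bigr)\\
 &+2\sum_n\sum_{j\geq1}\beta_{m,n+j}\beta_{m,n}\,
    \mathrm e\bigl(a^mb^n(b^j+1)x\bigr).
\end{aligned}
\]
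For fixed $m$, each of the three sums has coefficients of $\ell^2$ norm
at most $1$. Sum over $m\in I$. Apply \eqref{eq:lambda}, at the point
$2x$, to the first sum and Proposition~\ref{prop:pairs} to the other two.
For every $r\geq2$, we obtain
\begin{equation}\label{eq:second}
 \Bigl\|\sum_{m\in I}X_m^2-M\Bigr\|_r\leq Cr^{3/2}M^{1/2}.
\end{equation}
By \eqref{eq:rudin} for the powers of $b$, we also have
\begin{equation}\label{eq:fourth}
 \Bigl\|\sum_{m\in I}X_m^4\Bigr\|_r
 \leq\sum_{m\in I}\|X_m\|_{4r}^4\leq Cr^2M.
\end{equation}

Let $\varepsilon>0$ be a small constant depending on $a$ and $b$, and set
\[
 r=\varepsilon M^{1/3},\qquad
 \lambda=(r/M)^{1/2}=\varepsilon^{1/2}M^{-1/3}.
\]
If $r<4$, then $M$ is bounded and the theorem follows from
$w\leq\|f\|_2\leq\|f\|_\infty$. Assume that $r\geq4$, and let
\[
 B=\Bigl\{\sum_{m\in I}X_m^2<\frac M2\Bigr\}\cup
   \Bigl\{\sum_{m\in I}X_m^4>\frac M{4\lambda^2}\Bigr\}.
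\]
By \eqref{eq:second}, \eqref{eq:fourth} and Markov's inequality,
\begin{equation}\label{eq:bad}
 |B|\leq(2C\varepsilon^{3/2})^r+(4C\varepsilon^3)^r\leq2e^{-r},
\end{equation}
provided $\varepsilon$ is small enough.

Apply Proposition~\ref{prop:product} with
$\varphi_m=\max\{-1,\min\{1,\lambda X_m\}\}$. We have
\[
 0\leq\varphi_m^2\leq\lambda X_m\varphi_m,\qquad
 X_m\varphi_m\geq\lambda X_m^2-\lambda^3X_m^4.
\]
In particular, $\sum_{m\in I}X_m\varphi_m$ is nonnegative everywhere and
is at least $\lambda M/4$ outside $B$. Put
\[
 G=\sum_{m\in I}\int X_m\varphi_m\,\rho_{m+1}.
\]
Then \eqref{eq:gain} and \eqref{eq:cost} give
\[
 \|f\|_\infty\geq\frac{wG}{4\sqrt2},\qquad
 \Ent(\rho)\leq\frac{\lambda G}{16}.
\]

We claim that $G\geq\lambda M/12$. If not, then
$\Ent(\rho)\leq\lambda^2M/16=r/16$. By \eqref{eq:entropy} and
\eqref{eq:bad},
\[
 \int_B\rho\leq\frac{r/16+\log2}{r-\log2}\leq\frac12.
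\]
The function $X_m\varphi_m$ is nonnegative and $\cF_m$-measurable. Since
$\rho_{m+1}\geq\frac23\rho_m=\frac23E_m\rho$, it follows that
\[
 G\geq\frac23\int\Bigl(\sum_{m\in I}X_m\varphi_m\Bigr)\rho
 \geq\frac23\cdot\frac12\cdot\frac{\lambda M}4=\frac{\lambda M}{12},
\]
a contradiction. This proves the claim. Hence
$\|f\|_\infty\geq cw\lambda M\geq cwM^{2/3}$, as required.
\end{proof}

\subsection{Random digits}
When the exponents are bounded, a single row admits a much stronger
estimate. For an integer $L\geq2$, let $T=T(L)$ be the least integer with
$a^T>2C_0L$. Then $T\leq C\log L$. By \eqref{eq:lte}, the $2L$ integers
\begin{equation}\label{eq:distinct}
 \pm b^n\quad(0\leq n<L)\quad\text{are distinct modulo }a^T.
\end{equation}

\begin{lemma}\label{lem:digits}
There are constants $c_1\in(0,1]$ and $C_1,L_0\geq2$ with the following
property. Let $L\geq L_0$, let
\[
 P(y)=\sum_{n=0}^{L-1}\alpha_n\ee{b^ny},\qquad|\alpha_n|\leq1,
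\]
and put $\Phi=E_T|\re P|$. Suppose that at least $K\geq1$ coefficients
have modulus at least $\theta$, where $\theta\geq L^{-2}$. Then
$\Phi\geq\theta/2$ everywhere. If $k=K/(\log L)^3\geq1$, then also
\[
 \bigl|\{y:\Phi(y)\leq c_1\theta\sqrt k\}\bigr|\leq C_1e^{-c_1k}.
\]
\end{lemma}

\begin{proof}
Fix $y$. By \eqref{eq:distinct}, the function $i\mapsto\re P(y+ia^{-T})$
on $\Z/a^T\Z$ has a Fourier coefficient of modulus $|\alpha_n|/2$ for each
$n$. This gives the first assertion.

For the second, put $W=\lceil5\log_2L\rceil$. For $0\leq n<L$, define
\[
 Q_n(y)=\sum_{\substack{n-W<i\leq n\\i\geq0}}
 \alpha_i\bigl(\ee{b^{i-n-1}}-1\bigr)\ee{b^iy},\qquad
 \sigma_n=\|Q_n\|_2.
\]
Then $c|\alpha_n|\leq\sigma_n\leq C$ and
$\|Q_n\|_\infty\leq\sqrt W\sigma_n$. Sort the indices with
$|\alpha_n|\geq\theta$ by their residue modulo $W$ and by the dyadic size
of $\sigma_n$. There are at most $C(\log L)^2$ classes. Hence there are a
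set $J$, contained in one residue class modulo $W$, and a number
$\sigma\geq c\theta$ such that
\[
 \sigma\leq\sigma_n\leq2\sigma\quad(n\in J),\qquad \#J/W\geq ck.
\]

Let $\eta$ be uniformly distributed on $\{0,1\}^J$, and consider
\[
 \Theta=\sum_{n\in J}\frac{\eta_n}{b^{n+1}}.
\]
Fix $0\leq i<L$ and multiply this series by $b^i$. The terms with $n<i$
become integers. The terms with $n\geq i+W$ add up to at most
$b^{-W}\leq L^{-5}$. At most one $n\in J$ lies in $[i,i+W)$. Since
$\eta_n\in\{0,1\}$, we obtain
\[
 \ee{b^i\Theta}
 =1+\sum_{n\in J\cap[i,i+W)}\eta_n\bigl(\ee{b^{i-n-1}}-1\bigr)+O(L^{-5}).
\]
Consequently, uniformly in $y$ and $\eta$,
\begin{equation}\label{eq:affine}
 P(y+\Theta)=P(y)+\sum_{n\in J}\eta_nQ_n(y)+O(L^{-4}).
\end{equation}

Fix $y$ again, and define a convex function on $\R^J$ by
\[
 \Psi(t)=\Bigl(E_T\Bigl|\re P+\sum_{n\in J}t_n\re Q_n\Bigr|\Bigr)(y).
\]
By \eqref{eq:affine}, $\Phi(y+\Theta)=\Psi(\eta)+O(L^{-4})$. The
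polynomials $Q_n$, $n\in J$, have disjoint spectra. Thus
\eqref{eq:distinct} gives
\[
 E_T\Bigl(\sum_{n\in J}t_n\re Q_n\Bigr)^2
 =\frac12\sum_{n\in J}t_n^2\sigma_n^2.
\]
It follows that $\Psi$ is $\sqrt2\,\sigma$-Lipschitz.

Put $R=\bigl(\sum_{n\in J}(\re Q_n)^2\bigr)^{1/2}$. We have
$E_TR^2\geq\sigma^2\#J/2$ and $R\leq2\sigma\sqrt{W\#J}$. Therefore
\[
 E_TR\geq\frac\sigma4\sqrt{\#J/W}\geq c\sigma\sqrt k.
\]
For real numbers $z$ and $z_n$, symmetry and Khintchine's inequality give
\[
 \E\Bigl|z+\sum_n\eta_nz_n\Bigr|
 \geq\frac12\,\E\Bigl|\sum_n\varepsilon_nz_n\Bigr|
 \geq c\Bigl(\sum_nz_n^2\Bigr)^{1/2}.
\]
Averaging over the points $y+ia^{-T}$, we obtain
$\E\Psi(\eta)\geq c_2\sigma\sqrt k$ for a constant $c_2>0$. By
\eqref{eq:talagrand},
\[
 \mathbb P\bigl(\Psi(\eta)\leq c_2\sigma\sqrt k/2\bigr)\leq Ce^{-ck}.
\]
Since $\sigma\sqrt k\geq cL^{-2}$, the error $O(L^{-4})$ is at most
$c_2\sigma\sqrt k/4$ when $L_0$ is large enough. Hence, for every $y$,
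\[
 \mathbb P\bigl(\Phi(y+\Theta)\leq c_2\sigma\sqrt k/4\bigr)\leq Ce^{-ck}.
\]
Integrate over $y$, and use translation invariance and
$\sigma\geq c\theta$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The \texorpdfstring{$p$}{p}-Sidon inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Fej\'er means of $f$ have spectrum in $S$ and converge uniformly to
$f$. We may therefore assume that $f$ is a polynomial, written as in
\eqref{eq:rows}. We may also assume $p<2$. Define $t$ by
\[
 \frac1p=\frac1{2t}+\frac14.
\]
Since $12/7<p<2$, we have $3/2<t<2$. By Theorem~\ref{thm:rows}, the $k$th
largest of the numbers $\|f_m\|_2$ is at most $Ck^{-2/3}\|f\|_\infty$.
Hence
\[
 \Bigl(\sum_m\Bigl(\sum_n|\alpha_{mn}|^2\Bigr)^{t/2}\Bigr)^{1/t}
 \leq C(a,b,p)\|f\|_\infty.
\]
Exchanging $a$ and $b$ gives the same bound with $m$ and $n$ exchanged.
Now apply \eqref{eq:mixed} with $d=2$.
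\end{proof}

By the Hahn--Banach theorem, Theorem~\ref{thm:main} has the following
dual form.

\begin{corollary}\label{cor:interpolation}
Let $1\leq q<12/5$. For every $\beta\in\ell^q(S)$, there is a finite
complex Borel measure $\mu$ on $\T$ such that $\widehat\mu(s)=\beta_s$
for all $s\in S$.
\end{corollary}

\subsection{Initial segments}

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
The set $S\cap[1,N]$ has at least $c(\log N)^2$ elements. Applying
\eqref{eq:sz} to this set gives the lower bound.

For the upper bound, let $f$ have spectrum in $S\cap[1,N]$ and satisfy
$\|f\|_\infty=1$. Put $L=\lfloor\log_2N\rfloor+1$. In \eqref{eq:rows} we
then have $0\leq m,n<L$ and $|\alpha_{mn}|\leq1$. If $L<L_0$, the result
is trivial, so assume $L\geq L_0$.

Let $\theta\in[L^{-2},1]$ and $K\in[1,L]$ be integer powers of $2$. Let
$I_{\theta,K}$ be the set of $m$ for which the number of $n$ with
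$\theta\leq|\alpha_{mn}|<2\theta$ lies in $[K,2K)$. The coefficients not
counted in this way have modulus less than $2L^{-2}$. Thus
\[
 \sum_{m,n}|\alpha_{mn}|\leq2+4\sum_{\theta,K}\theta K\,\#I_{\theta,K}.
\]
There are at most $C(\log L)^2$ pairs $(\theta,K)$. It is therefore enough
to prove that
\begin{equation}\label{eq:level}
 \theta K\,\#I_{\theta,K}\leq C\sqrt L\,(\log L)^4.
\end{equation}

Choose $I\subset I_{\theta,K}$ in one residue class modulo $T=T(L)$, with
$\#I\geq\#I_{\theta,K}/T$. Write $f_m(x)=P_m(a^mx)$ and
$\Phi_m=E_T|\re P_m|$. Then
\[
 \bigl(E_{m+T}|\re f_m|\bigr)(x)=\Phi_m(a^mx).
\]
For $0<\delta\leq1$, apply Proposition~\ref{prop:product} with
$\varphi_m=\delta\sgn(\re f_m)$. The gaps in $I$ give
$\rho_{m+1}=\rho_{m+T}=E_{m+T}\rho$ for $m\in I$. Hence \eqref{eq:gain}
and \eqref{eq:cost} become
\begin{equation}\label{eq:sparse}
 1\geq\frac\delta4\sum_{m\in I}\int\Phi_m(a^mx)\rho(x)\,dx,\qquad
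 \Ent(\rho)\leq\frac{\delta^2L}{16}.
\end{equation}

Put $k=K/(\log L)^3$, and let $k_0\geq1$ be a large constant. If $k<k_0$,
take $\delta=1$. By Lemma~\ref{lem:digits} we have $\Phi_m\geq\theta/2$,
so $\theta\,\#I\leq8$. Since $K\leq k_0(\log L)^3$, this gives
\eqref{eq:level}.

If $k\geq k_0$, take $\delta=(c_1k/L)^{1/2}\leq1$. By
Lemma~\ref{lem:digits}, the set
\[
 B_m=\{x:\Phi_m(a^mx)\leq c_1\theta\sqrt k\}
\]
has measure at most $C_1e^{-c_1k}$. By \eqref{eq:entropy} and the second
inequality in \eqref{eq:sparse},
\[
 \int_{B_m}\rho\leq\frac{c_1k/16+\log2}{c_1k-\log C_1}\leq\frac12
\]
when $k_0$ is large enough. The first inequality in \eqref{eq:sparse} now
gives
\[
 1\geq\frac\delta8\,c_1\theta\sqrt k\,\#I
 \geq\frac{c\,\theta K\,\#I_{\theta,K}}{\sqrt L\,(\log L)^4}.
\]
This proves \eqref{eq:level} and completes the proof.
\end{proof}

\subsection{Finitely generated semigroups}
With random signs, the product density has expectation $1$ at every
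point. No exceptional set is then needed, and we obtain the exact
exponent for any number of generators.

\begin{corollary}\label{cor:rider}
Let $a_1,\ldots,a_d\geq2$ be pairwise coprime, and let
\[
 \Sigma=\{a_1^{n_1}\cdots a_d^{n_d}:n_1,\ldots,n_d\in\Nzero\}.
\]
For $1\leq p<2$, the set $\Sigma$ is $p$-Rider if and only if
$p\geq2d/(d+1)$. In particular, the Furstenberg set is $4/3$-Rider.
\end{corollary}

\begin{proof}
Constants in this proof may depend on $a_1,\ldots,a_d$. The set
$\Sigma\cap[1,N]$ has order of magnitude $(\log N)^d$. If $\Sigma$ is
$p$-Rider, then \eqref{eq:sz} gives $d/p\leq(d+1)/2$.

Conversely, using \eqref{eq:martingale} for each generator gives
$\|g\|_4\leq4^d\|g\|_2$ for all polynomials $g$ with spectrum in
$\Sigma$. Since $\|\re g\|_2=\|g\|_2/\sqrt2$, H\"older's inequality yields
\[
 \|\re g\|_1\geq c\|g\|_2.
\]
Let $f=\sum_{s\in\Sigma}\varepsilon_s\alpha_s\ee{sx}$, with $\alpha$
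finitely supported. Fix $i$ and put $f_m=\Delta_mf$, using the base $a_i$.
The number $w_{i,m}=\|f_m\|_2$ does not depend on the signs. Take new
independent signs $\varepsilon'_m$. Then $\sum_m\varepsilon'_mf_m$ has the
same distribution as $f$.

Apply Proposition~\ref{prop:product} to this polynomial, with
$I=\{m:w_{i,m}>0\}$ and $\varphi_m=\varepsilon'_m\sgn(\re f_m)$. We obtain
\[
 \Bigl\|\sum_m\varepsilon'_mf_m\Bigr\|_\infty
 \geq\frac14\sum_{m\in I}\int|\re f_m|\,\rho_{m+1}.
\]
The average of $\rho_{m+1}$ over the signs $\varepsilon'$ is identically
$1$. Consequently,
\[
 \E\|f\|_\infty\geq\frac14\sum_m\E\|\re f_m\|_1\geq c\sum_mw_{i,m}
 \qquad(1\leq i\leq d).
\]
By \eqref{eq:mixed} with $t=1$, we conclude that
$\|\alpha\|_{2d/(d+1)}\leq C\,\E\|f\|_\infty$.
\end{proof}

\end{document}
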